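\documentclass[12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\zz}{\mathcal{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Bord}{\operatorname{Bord}}
\newcommand{\Bordd}{\operatorname{Bord}^{\mathrm{def}}_n(\mathbb{D})}
\newcommand{\Vectk}{\operatorname{Vect}_\Bbbk}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{construction}[definition]{Construction}
\newtheorem{example}[definition]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Orbifolds of defect TQFTs via cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
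\maketitle

\begin{abstract}
We give a short proof of the theorem of Carqueville, Runkel and Schaumann that an orbifold datum for an $n$-dimensional defect TQFT determines a closed TQFT.
The proof uses neither Pachner's theorem, nor its version for manifolds with boundary, nor the Alexander--Newman theorem on which both rest.
In their place is one induction on the dimension, which shows that a triangulated ball that is a cone may be exchanged for the cone over its boundary.
This single operation accounts for subdivisions, boundaries and changes of vertex order.
\end{abstract}

\tableofcontents

\section{Introduction}

A state sum construction computes a topological quantum field theory (TQFT) from a triangulation, and must then show that the triangulation did not matter.
Familiar instances are the lattice models of \cite{FHK} in two dimensions and those of \cite{TV,BW} in three.
Generalised orbifolds, introduced in \cite{FFRS,CR} for surfaces, run such a construction inside a given theory~$\zz$ with defects: the cells dual to a triangulation are labelled by a fixed collection of defects~$\A$, and the result is evaluated with~$\zz$.
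Gauging a finite symmetry group is also of this form, see the survey \cite{Ca}.

Carqueville, Runkel and Schaumann \cite{CRS} set this up in every dimension $n\geqslant 1$.
They call~$\A$ an ``orbifold datum'' if~$\zz$ takes the same value on the two sides of each oriented Pachner move.
Their main result \cite[Thm.\,\&\,Def.\,3.10]{CRS} is the following.

\medskip
\noindent
\textbf{Theorem. }
Let $\A$ be an orbifold datum for a defect TQFT $\zz\colon \Bordd\to\Vectk$.
Then the values of~$\zz$ on $\A$-decorated duals of triangulations assemble into a symmetric monoidal functor
\begin{equation}
\zz_\A\colon \Bord_n\longrightarrow\Vectk \, .
\end{equation}

The difficulty is to pass from finitely many local identities to independence of the triangulation.
In \cite{CRS} this is done with Pachner's theorem \cite{Pa}, followed by an approximation argument that changes the order of the vertices.
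For bordisms the moves must also fix the boundary, which is possible by a further theorem of Casali \cite{Cas}.
Underneath lies the stellar theory of Alexander and Newman \cite{Al,Ne}.
Lickorish's account \cite{Li} of that theory and of Pachner's theorem takes about twenty pages.
Later treatments of coloured or ordered triangulations, such as \cite{IKN,TKBB} in any dimension, \cite{CMRSS} for $n=3$ and \cite{Ho} for $n=4$, also start from Pachner's theorem.

\medskip

Here we prove the theorem without any of these results.
Two features of the problem make this possible.
Firstly, $\zz$ can be evaluated on the dual of a triangulation in which different simplices have the same vertices.
If such triangulations are admitted as intermediate steps, then moves inside a ball can be carried out regardless of what surrounds the ball.
Secondly, invariance is assumed for all vertex orders, so the combinatorial argument only needs the heights of adjacent vertices to be different.

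The proof then has three steps.
If an $(n-1)$-dimensional ball or sphere can be brought to a standard form by Pachner moves, so can the cone over it (Lemma~\ref{lem:cones}).
Any two triangulations of a PL manifold that agree on the boundary are related by exchanging cones for other cones (Lemma~\ref{lem:conemoves}).
Each statement feeds the other in an induction on~$n$ (Proposition~\ref{prop:equiv}).
Besides the set-up of \cite{CRS} we use textbook facts on PL balls, and Whitehead's theorem on smooth triangulations, which is also an input to the original proof.

The ingredients have classical sources.
Cutting by hyperplanes, and comparing a ball with the cone over its boundary, are taken from stellar theory as presented in \cite[Sect.\,3\,\&\,4]{Li}.
The link between shellings and moves in Lemma~\ref{lem:cones} goes back to Pachner, see \cite[Sect.\,5]{Li}.
Vertex labels are treated as colours in \cite{IKN}, and moves on non-simplicial triangulations are used for a similar purpose in \cite[Sect.\,3.4]{CRS} for $n=3$ and in \cite[Lem.\,6.1]{Ho} for $n=4$.
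The passage from cylinder idempotents to state spaces is that of \cite{TV}.
Our contribution is to combine these ideas into one short induction that covers all dimensions, boundaries and orders at once.

\medskip

Section~\ref{sec:setup} fixes the definitions.
Section~\ref{sec:comb} contains the combinatorial argument and does not mention~$\zz$.
In Section~\ref{sec:orb} we construct~$\zz_\A$ and prove the theorem (Theorem~\ref{thm:main}), for any symmetric monoidal target category in which idempotents split.

\section{Triangulations and defect TQFTs}
\label{sec:setup}

In Section~\ref{subsec:complexes} we describe the triangulations and moves we work with.
In Section~\ref{subsec:orbdata} we recall how they give rise to defect bordisms.

\medskip
\noindent
\textbf{Convention. }
Manifolds are compact and oriented, homeomorphisms preserve orientations, and balls and spheres are piecewise linear (PL).
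We write $*$ for the join, with $X*\emptyset=X$, and $\lk$ for the link.
We use the following facts from \cite[Ch.\,1--3]{RS}.
In a triangulated PL manifold, interior simplices have spheres as links and boundary simplices have balls.
Convex polytopes are balls, and so are the join of a ball with a ball or sphere, and the union of two $n$-balls along an $(n-1)$-ball in their boundaries.
A PL homeomorphism between the boundaries of two balls extends over the balls.
Every PL homeomorphism of compact polyhedra is a simplicial isomorphism between suitable subdivisions.

\subsection{Complexes and Pachner moves}
\label{subsec:complexes}

\begin{definition}
An \textsl{$n$-complex} is a PL $n$-manifold~$K$ obtained by gluing finitely many $n$-simplices affinely along facets, together with a \textsl{height} in~$\R$ for each vertex, such that the $n+1$ vertices of each $n$-simplex have different heights.
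It is \textsl{simplicial} if each simplex is determined by its vertices.
\end{definition}

Thus all simplices are embedded and have totally ordered vertices.
If $X$ is a complex which is a ball or a sphere, and $v\in\R$ is not a height of~$X$, then $v*X$ denotes the cone over~$X$ whose apex has height~$v$.

\begin{definition}
Let $\rho$ be an $(n+1)$-simplex whose vertices have different heights.
Divide its facets into two non-empty sets, with unions $F$ and~$F'$.
These are $n$-balls with a common boundary.
If $F$ is a subcomplex of an $n$-complex~$K$, the \textsl{(Pachner) move across~$\rho$} replaces~$F$ by~$F'$.
The interior simplices of~$F'$ are always glued in as new simplices, even if~$K$ has others with the same vertices.
For $n=0$ a move changes the height of a point and keeps its sign.

We call $K$ and $K'$ \textsl{equivalent}, $K\sim K'$, if they are related by finitely many moves and isomorphisms that preserve heights and fix the boundary.
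\end{definition}

Moves change neither the boundary nor the PL type.
Two more properties are immediate from the definition:
\begin{itemize}
\item
\textsl{Locality:} if an $n$-complex $B$ is a subcomplex of~$K$ and $B\sim B'$, then replacing~$B$ by~$B'$ gives a complex equivalent to~$K$.
\item
\textsl{Symmetry:} applying a bijection $\R\to\R$, monotone or not, to all heights turns a sequence of moves into a sequence of moves.
\end{itemize}

\subsection{Orbifold data}
\label{subsec:orbdata}

Let $\Bordd$ be the symmetric monoidal category of stratified bordisms whose $j$-strata are labelled from the sets~$D_j$ of some defect data~$\mathbb D$, as in \cite[Def.\,2.4]{CRS}.
A \textsl{defect TQFT} is a symmetric monoidal functor $\zz\colon\Bordd\to\mathcal C$.
We assume that idempotents split in~$\mathcal C$, as they do in $\Vectk$.

The Poincar\'e dual of an $n$-complex~$K$ is defined simplex by simplex: a point lies in the stratum dual to the face spanned by those vertices at which its barycentric coordinate is largest.
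The strata are oriented by means of the vertex orders and the orientation of~$K$.

\begin{definition}[{\cite[Def.\,3.5]{CRS}}]
An \textsl{orbifold datum}~$\A$ for~$\zz$ consists of labels $\A_j\in D_j$ for $1\leqslant j\leqslant n$ and $\A_0^\pm\in D_0$, such that:
\begin{enumerate}
\item
putting $\A_j$ on the $j$-strata and $\A_0^\pm$ on the $0$-strata of sign~$\pm$ is allowed by the adjacency rules of~$\mathbb D$, so that the dual of an $n$-complex~$K$ becomes a defect bordism~$K^\A$;
\item
$\zz(F^\A)=\zz(F'^\A)$ for the two sides $F,F'$ of every move, viewed as bordisms with empty source.
\end{enumerate}
\end{definition}

We treat duals as in \cite{CRS}.
Thus the morphism $K^\A$ is determined by the oriented complex~$K$, its parametrised boundary and the order on each simplex, and gluing and disjoint union of complexes become composition and tensor product.\footnote{Like \cite{CRS}, we suppress the smoothing of the dual cells.
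It is immaterial because isomorphisms of defect bordisms are homeomorphisms that need only be smooth along each stratum.
An open dual cell is a PL Euclidean space or half-space, so the obstructions of \cite{Mu1} vanish.
Hence a piecewise smooth homeomorphism between two smoothings can be replaced by a diffeomorphism, with an error tending to zero at the frontier of the cell.}

If $F\subset K$, then $K^\A$ is obtained by gluing $F^\A$ into a defect bordism that is unaffected by a move on~$F$.
(If $F$ meets $\partial K$, first attach identity cylinders to $K^\A$.)
So condition~(ii) and functoriality of~$\zz$ give
\begin{equation}
\label{eq:invariance}
K\sim K' \quad\Longrightarrow\quad \zz(K^\A)=\zz(K'^\A) \, .
\end{equation}

\section{Equivalence of triangulations}
\label{sec:comb}

In this section we show that PL homeomorphic simplicial complexes with a common boundary are equivalent.
Sections~\ref{subsec:cones} and~\ref{subsec:conemoves} each supply one lemma, for $n\geqslant1$, and Section~\ref{subsec:induction} combines them.

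\subsection{Cones and shellable balls}
\label{subsec:cones}

Let $B$ be an $n$-complex which is a ball, and suppose that $\partial B$ admits a move $F\to F'$ across an $n$-simplex~$\sigma$.
We \textsl{attach}~$\sigma$ by gluing it to~$B$ along~$F$.
This gives a ball $B\cup\sigma$ whose boundary is the result of the move.
A ball is \textsl{shellable} if it is built from one simplex by attaching simplices, and \textsl{good} if it is equivalent to a shellable ball.
By locality, attaching a simplex to a good ball gives a good ball.

Now let $X$ be an $(n-1)$-complex which is a ball or a sphere, and let $X'$ arise from it by a move $F\to F'$ across~$\sigma$.
If $v$ is not a height of~$X$ or~$\sigma$, then
\begin{equation}
\label{eq:key}
(v*X)\cup\sigma \;\sim\; v*X' \, .
\end{equation}
Indeed, this is the single move across $v*\sigma$ that replaces $(v*F)\cup\sigma$ by $v*F'$.
Both parts of the next lemma come from iterating~\eqref{eq:key}.

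\begin{lemma}
\label{lem:cones}
\begin{enumerate}
\item
If $B$ is a good $n$-ball and $v$ is not a height of~$B$, then $B\sim v*\partial B$.
\item
If an $(n-1)$-complex $X$ is a good ball or is equivalent to the boundary of an $n$-simplex, and $x$ is not a height of~$X$, then $x*X$ is good.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i):
Let $B\sim B_m$, where $B_0$ is a simplex and $B_{j}=B_{j-1}\cup\sigma_j$.
Choose a height~$w$ that occurs neither in~$B$ nor in~$B_m$.
Then $B_0\sim w*\partial B_0$ by one move.
If $B_{j-1}\sim w*\partial B_{j-1}$, then locality and~\eqref{eq:key} give
\begin{equation}
B_j \;\sim\; (w*\partial B_{j-1})\cup\sigma_j \;\sim\; w*\partial B_j \, .
\end{equation}
Hence $B\sim w*\partial B$.
Exchanging the numbers $v$ and~$w$ does not affect~$B$, so by symmetry $B\sim v*\partial B$.

Part (ii):
Take a sequence of moves $X_0,X_1,\dots,X_m=X$, where $X_0$ is a shellable ball or the boundary of a simplex.
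By symmetry we may exchange~$x$ with an unused number, and so assume that it is not a height of any~$X_j$.

The cone $x*X_0$ is good.
Indeed, if $X_0$ bounds a simplex, one move turns $x*X_0$ into that simplex.
If $X_0$ is shellable, so is $x*X_0$, because attaching~$\tau$ along~$F$ becomes attaching $x*\tau$ along $x*F$.
Finally, by~\eqref{eq:key} the cone $x*X_j$ is equivalent to $x*X_{j-1}$ with a simplex attached.
So all $x*X_j$ are good.
\end{proof}

\begin{example}
Let $n=2$ and let $X$ be a $k$-gon.
Its diagonals from one corner triangulate a shellable disc~$B$, and part~(i) turns~$B$ into $v*X$ by one 1-3 move and $k-3$ moves of type 2-2.
As $v$ is arbitrary, we can change the height of a $k$-valent vertex in a surface by passing through~$B$.
Some of the diagonals may already be edges elsewhere in the surface.
This is why we admit complexes that are not simplicial.
\end{example}

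\subsection{Triangulations are related by cone moves}
\label{subsec:conemoves}

Let $K$ be a simplicial $n$-complex, and let $B\subset K$ be a subcomplex which is both an $n$-ball and a cone $x*X$.
The apex~$x$ may lie in the interior or on the boundary of~$B$.
The \textsl{cone move} on~$B$ replaces it by $v*\partial B$, where $v$ is a new vertex with an unused height.
The result is simplicial and has the same boundary as~$K$.
We write $\approx$ for the equivalence relation generated by cone moves and isomorphisms as above.

\begin{lemma}
\label{lem:conemoves}
Let $K_1,K_2$ be simplicial $n$-complexes with the same boundary~$L$, including its heights.
If there is a PL homeomorphism $K_1\to K_2$ which is the identity on~$L$, then $K_1\approx K_2$.
\end{lemma}

\begin{proof}
The cone move on the star of an interior vertex changes its height to any unused value.
We may therefore ignore interior heights.
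Let $K$ be $K_1$ or~$K_2$.

\textsl{Step 1: Pushing $K$ away from the boundary.}
The star of a vertex $x\in L$ is the cone $x*\lk_K(x)$, with boundary $\lk_K(x)\cup (x*\lk_L(x))$.
So the cone move on it substitutes a new vertex~$x'$ for~$x$ in all simplices of~$K$, and adds $x*x'*\lk_L(x)$.
Doing this for the vertices $x_1,\dots,x_m$ of~$L$ in turn gives
\begin{equation}
K\;\approx\; W:=\widetilde K\cup J \, .
\end{equation}
Here $\widetilde K$ is $K$ with each $x_i$ renamed~$x_i'$, and $J$ is the standard triangulation of $L\times[0,1]$: each simplex $x_{i_1}\cdots x_{i_n}$ of~$L$ with $i_1<\dots<i_n$ contributes the simplices $x_{i_1}\cdots x_{i_r}x'_{i_r}\cdots x'_{i_n}$ for $1\leqslant r\leqslant n$.
Thus $J$ depends only on~$L$, and $\widetilde K$ is disjoint from $\partial W=L$.

\textsl{Step 2: Cell structures.}
Embed the simplicial complex $W$ linearly in some~$\R^N$.
A \textsl{cell structure} on~$W$ is a finite set~$C$ of convex polytopes, called cells, such that their relative interiors partition~$W$, the boundary of each cell is a union of cells, and the simplices of~$L$ are cells.
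We obtain a triangulation $T(C)$ of~$W$ as follows.
In order of increasing dimension, triangulate each cell $c\notin L$ as the cone over its boundary from a point~$\hat c$ in its relative interior.
The simplices of $T(C)$ are
\begin{equation}
\label{eq:chains}
\lambda*\hat c_1*\dots*\hat c_k
\qquad\text{for}\quad
\lambda\subsetneq c_1\subsetneq\dots\subsetneq c_k \, ,
\end{equation}
where $k\geqslant 0$, $c_i\notin L$, and $\lambda$ is empty or a simplex of~$L$.
So up to isomorphism $T(C)$ depends only on~$L$ and the inclusions between cells.

The complex $W$ is itself a cell structure.
One passes from $W$ to $T(W)$ by stellar subdivision of all simplices $\sigma\notin L$ of positive dimension, in order of decreasing dimension.
Each such step is the cone move on the star $\sigma*\lk(\sigma)$, which is a cone with apex any vertex of~$\sigma$.
Hence $W\approx T(W)$.

\textsl{Step 3: Cutting one cell.}
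Say that a cell \textsl{crosses} a hyperplane $H\subset\R^N$ if it has points strictly on both sides.
Suppose that a cell $c\subset\widetilde K$ of~$C$ crosses~$H$, while no cell in $\partial c$ does.
Replacing $c$ by its two halves $c_+,c_-$ and by $c_0=c\cap H$ gives a cell structure~$C'$.
We claim that $T(C)\approx T(C')$.

Choose $\hat c=\hat c_0$ in the relative interior of~$c_0$.
Then $c_+$ and $c_-$ are subcomplexes of $T(C)$, and both are cones with apex~$\hat c$.
Let $\Lambda\subset T(C)$ be the subcomplex spanned by the vertices~$\hat d$ with $d\supsetneq c$.
By~\eqref{eq:chains} it is the link of any top-dimensional simplex of~$c$, hence a sphere (empty if $\dim c=n$).
The star of~$\hat c$ is $c*\Lambda$, and it is the union of the two $n$-balls $c_\pm*\Lambda$.
Each of them is a cone with apex~$\hat c$, so we can make the two cone moves
\begin{equation}
c_\pm*\Lambda \;\longmapsto\; \hat c_\pm*\partial c_\pm*\Lambda \, .
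\end{equation}
The cells of $C'$ that strictly contain $c_\pm$ are those that strictly contained~$c$, and the cells that strictly contain $c_0$ are these together with $c_+$ and~$c_-$.
So by~\eqref{eq:chains} the result is $T(C')$.

\textsl{Step 4: Subdivisions.}
Let $S$ be a subdivision of~$\widetilde K$.
Let $C_S$ be the cell structure consisting of the simplices of~$S$ and the simplices of~$J$ that are not in~$\widetilde K$.
Choose finitely many hyperplanes such that every simplex of $\widetilde K$ and of~$S$ is an intersection of closed half-spaces bounded by them.
For one hyperplane after the other, cut all cells inside $\widetilde K$ that cross it, in order of increasing dimension.
Step~3 applies to each cut.

Whether we start from $W$ or from~$C_S$, we end with the same cell structure.
Indeed, in both cases two points of $\widetilde K$ end up in the same open cell exactly if they have the same position (on it, or on a given side) with respect to every hyperplane.
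Therefore
\begin{equation}
K\;\approx\; W\;\approx\; T(W)\;\approx\; T(C_S) \, .
\end{equation}
Finally, the given homeomorphism is an isomorphism between subdivisions $S_1$ of $\widetilde K_1$ and $S_2$ of~$\widetilde K_2$.
As it is the identity on their boundaries, it extends by the identity on~$J$ to a bijection $C_{S_1}\to C_{S_2}$ that respects inclusions.
So $T(C_{S_1})\cong T(C_{S_2})$, and $K_1\approx K_2$.
\end{proof}

\subsection{Induction on the dimension}
\label{subsec:induction}

\begin{proposition}
\label{prop:equiv}
For every $n\geqslant0$ the following hold.
\begin{enumerate}
\item
Every simplicial $n$-ball which is a cone is good.
\item
Let $K_1,K_2$ be simplicial $n$-complexes with the same boundary, including its heights.
If there is a PL homeomorphism $K_1\to K_2$ which is the identity on the boundary, then $K_1\sim K_2$.
\end{enumerate}
\end{proposition}

\begin{proof}
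For $n=0$ a ball is a single simplex, and moves change heights at will, so both statements hold.
Let $n\geqslant 1$ and assume them in dimension $n-1$.

Let $x*X$ be a simplicial $n$-ball.
Then $X$ is the link of~$x$, hence a sphere or a ball.
If it is a sphere, it is equivalent to the boundary of a simplex by~(ii).
If it is a ball, the identity of $\partial X$ extends to a PL homeomorphism from~$X$ to a cone $w*\partial X$.
So $X\sim w*\partial X$ by~(ii), and $X$ is good by~(i).
In both cases Lemma~\ref{lem:cones}(ii) shows that $x*X$ is good.
This proves~(i) in dimension~$n$.

By Lemma~\ref{lem:cones}(i) and locality, every cone move in dimension~$n$ is now a composite of Pachner moves.
Hence~(ii) follows from Lemma~\ref{lem:conemoves}.
\end{proof}

Unlike the theorems of Pachner and Casali, the proposition does not assert that the intermediate complexes are simplicial.
For~\eqref{eq:invariance} this makes no difference.

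\section{The orbifold theory}
\label{sec:orb}

Fix $n\geqslant1$, a defect TQFT $\zz\colon\Bordd\to\mathcal C$ and an orbifold datum~$\A$ for it.
We suppress the monoidal structure isomorphisms of~$\zz$.
In Section~\ref{subsec:independence} we evaluate smooth bordisms whose boundaries are triangulated, and in Section~\ref{subsec:functor} we remove the dependence on these boundary triangulations.

\subsection{Independence of the triangulation}
\label{subsec:independence}

A \textsl{smooth triangulation} of a smooth manifold~$M$ is a homeomorphism from a finite simplicial complex to~$M$ which is a smooth embedding on each simplex.
We use Whitehead's theorem in its relative form, see \cite{Wh} and \cite[\S\S\,8--10]{Mu2}:
\begin{quote}
Smooth triangulations exist and are PL manifolds, and every smooth triangulation of $\partial M$ extends to one of~$M$.
Any two such extensions are related by a PL homeomorphism which is the identity on the boundary.
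\end{quote}
From now on, triangulations of smooth manifolds are smooth and come with a total order on their vertices.
As in \cite{CRS}, the decorated dual of a triangulation~$t$ of a bordism~$M$ is written $M^{t,\A}$.
For a triangulation~$\tau$ of $\Sigma\in\Bord_n$ we have the object $\Sigma^{\tau,\A}$ of $\Bordd$, whose $j$-strata are labelled~$\A_{j+1}$.

\begin{proposition}
Let $M\colon\Sigma\to\Sigma'$ be a morphism in $\Bord_n$, and let $t$ be a triangulation of~$M$ that extends given triangulations $\tau$ of~$\Sigma$ and $\tau'$ of~$\Sigma'$.
Then
\begin{equation}
M_{\tau'\tau}:=\zz(M^{t,\A})\colon\zz(\Sigma^{\tau,\A})\longrightarrow\zz(\Sigma'^{\,\tau',\A})
\end{equation}
does not depend on~$t$.
Moreover, whenever the expressions are defined,
\begin{equation}
\label{eq:gluing}
(N\circ M)_{\tau''\tau}=N_{\tau''\tau'}\circ M_{\tau'\tau}
\, ,\qquad
(M\sqcup N)_{\tau'\sqcup\upsilon',\,\tau\sqcup\upsilon}=M_{\tau'\tau}\otimes N_{\upsilon'\upsilon} \, ,
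\end{equation}
where a disjoint union carries any total order extending the two given ones.
\end{proposition}

\begin{proof}
Diffeomorphisms transport triangulations, so it suffices to compare two extensions $t_1,t_2$ on one representative of~$M$.
Encode their orders by heights.
If these agree on $\partial M$, then $t_1\sim t_2$ by Whitehead's theorem and Proposition~\ref{prop:equiv}, and we are done by~\eqref{eq:invariance}.

In general the heights only induce the same order on~$\tau$ and the same order on~$\tau'$.
Subdivide each edge of~$t_1$ that joins $\Sigma$ to~$\Sigma'$, and make all interior heights of~$t_1$ larger than all boundary heights of $t_1$ and~$t_2$.
By Proposition~\ref{prop:equiv} this does not change the value of~$\zz$.
Now no simplex of~$t_1$ meets both $\Sigma$ and~$\Sigma'$.
So we can give the boundary vertices their heights from~$t_2$ without changing the order on any simplex, and we are back in the first case.

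For the first identity in~\eqref{eq:gluing}, triangulate $M$ and~$N$, subdividing interior simplices so that every simplex with all vertices in~$\Sigma'$ lies in~$\tau'$.
The union is then a simplicial smooth triangulation of $N\circ M$.
Give it a total order extending those of $\tau,\tau',\tau''$, and restrict this order to $M$ and~$N$.
The dual of the union is the composite of the two duals, and $\zz$ is a functor.
The second identity holds because $\zz$ is monoidal.
\end{proof}

\subsection{Construction of the closed TQFT}
\label{subsec:functor}

\begin{construction}[$\zz_\A$ on objects]
\label{constr:obj}
For $\Sigma\in\Bord_n$ set $e_{\tau'\tau}:=(\Sigma\times[0,1])_{\tau'\tau}$.
By~\eqref{eq:gluing} we have $e_{\tau''\tau'}\circ e_{\tau'\tau}=e_{\tau''\tau}$.
Choose a triangulation~$\tau_0$ of~$\Sigma$, and let $\zz_\A(\Sigma)$ be the image of the idempotent $e_{\tau_0\tau_0}$, so that $e_{\tau_0\tau_0}=\iota\circ\pi$ with $\pi\circ\iota=\id_{\zz_\A(\Sigma)}$.
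The maps $\iota_\tau:=e_{\tau\tau_0}\circ\iota$ and $\pi_\tau:=\pi\circ e_{\tau_0\tau}$ satisfy
\begin{equation}
\label{eq:split}
\pi_\tau\circ\iota_\tau=\id
\, ,\qquad
\iota_{\tau'}\circ\pi_\tau=e_{\tau'\tau}
\, ,\qquad
e_{\tau'\tau}\circ\iota_\tau=\iota_{\tau'} \, .
\end{equation}
In particular each $\iota_\tau$ is a monomorphism.
Any family of maps $f_\tau$ with $e_{\tau'\tau}\circ f_\tau=f_{\tau'}$ factors uniquely through $(\iota_\tau)_\tau$, namely via $\pi_{\tau_0}\circ f_{\tau_0}$.
So $\zz_\A(\Sigma)$ is the limit of the diagram formed by all $e_{\tau'\tau}$, and is independent of~$\tau_0$ up to canonical isomorphism.
\end{construction}

\begin{construction}[$\zz_\A$ on morphisms]
\label{constr:mor}
For $M\colon\Sigma\to\Sigma'$ set $\zz_\A(M):=\pi_{\tau_0'}\circ M_{\tau_0'\tau_0}\circ\iota_{\tau_0}$.
By~\eqref{eq:gluing} and~\eqref{eq:split},
\begin{equation}
\label{eq:char}
\iota_{\tau'}\circ\zz_\A(M)=M_{\tau'\tau}\circ\iota_\tau
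\qquad\text{for all }\tau,\tau' \, ,
\end{equation}
and any one of these equations determines $\zz_\A(M)$.
\end{construction}

\begin{theorem}
\label{thm:main}
Constructions~\ref{constr:obj} and~\ref{constr:mor} define a symmetric monoidal functor $\zz_\A\colon\Bord_n\to\mathcal C$.
For $\mathcal C=\Vectk$ it is the $\A$-orbifold theory of \cite[Constr.\,3.7--3.9]{CRS}.
\end{theorem}

\begin{proof}
Each identity may be checked after composing with a monomorphism~$\iota_\tau$.
By~\eqref{eq:char} and~\eqref{eq:gluing},
\begin{equation}
\iota_{\tau''}\circ\zz_\A(N)\circ\zz_\A(M)
=N_{\tau''\tau'}\circ M_{\tau'\tau}\circ\iota_\tau
=\iota_{\tau''}\circ\zz_\A(N\circ M) \, ,
\end{equation}
and cylinders are sent to identities since $e_{\tau\tau}\circ\iota_\tau=\iota_\tau$.
Thus $\zz_\A$ is a functor.

We have $\zz_\A(\emptyset)\cong\zz(\emptyset)$.
For triangulations $\tau$ of $\Sigma$ and $\upsilon$ of~$\Upsilon$, the pairs $(\iota_{\tau\sqcup\upsilon},\pi_{\tau\sqcup\upsilon})$ and $(\iota_\tau\otimes\iota_\upsilon,\pi_\tau\otimes\pi_\upsilon)$ split the same idempotent, by~\eqref{eq:gluing}.
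So there is a unique isomorphism
\begin{equation}
\label{eq:phi}
\varphi\colon\zz_\A(\Sigma)\otimes\zz_\A(\Upsilon)\longrightarrow\zz_\A(\Sigma\sqcup\Upsilon)
\qquad\text{with}\qquad
\iota_{\tau\sqcup\upsilon}\circ\varphi=\iota_\tau\otimes\iota_\upsilon \, .
\end{equation}
Composing with $e_{\tau'\tau}\otimes e_{\upsilon'\upsilon}$ shows that the same~$\varphi$ works for all $\tau,\upsilon$.
It is natural by~\eqref{eq:gluing} and~\eqref{eq:char}.

Let $b$ be an associator, unitor or braiding of $\Bord_n$, and let $b^{\mathrm{def}}$ be its counterpart in $\Bordd$.
Since $b$ is a cylinder with reparametrised outgoing boundary, we have $b_{\tau'\tau}=\zz(b^{\mathrm{def}})\circ e_{\tau\tau}$, where $\tau'$ is $\tau$ transported along the reparametrisation.
Hence $\iota_{\tau'}\circ\zz_\A(b)=\zz(b^{\mathrm{def}})\circ\iota_\tau$.
Together with~\eqref{eq:phi}, this reduces each coherence condition for $(\zz_\A,\varphi)$ to the same condition for~$\zz$.
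So $\zz_\A$ is symmetric monoidal.

It remains to compare with \cite{CRS}.
There $\zz_\A(\Sigma)$ is defined as the limit identified in Construction~\ref{constr:obj}.
A bordism $M\colon\Sigma\to\Sigma'$ is first viewed as $M_\cup\colon\emptyset\to\Sigma^{\mathrm{rev}}\sqcup\Sigma'$.
The values $\zz(M_\cup^{t,\A})$ define a vector in the limit, which is then turned into a linear map by the duality between $\zz_\A(\Sigma^{\mathrm{rev}})$ and $\zz_\A(\Sigma)$.
By~\eqref{eq:char} this vector is our $\zz_\A(M_\cup)$.
The duality pairing is the value of the bent cylinder over~$\Sigma$, and gluing that cylinder to $M_\cup$ gives back~$M$.
As $\zz_\A$ is a monoidal functor, the linear map is our $\zz_\A(M)$.
\end{proof}

\begin{thebibliography}{CMRSS}

\bibitem[Al]{Al}
J.\,W.~Alexander,
\textsl{The combinatorial theory of complexes},
Ann.\ of Math.\ \textbf{31} (1930), 292--320.

\bibitem[BW]{BW}
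J.\,W.~Barrett and B.\,W.~Westbury,
\textsl{Invariants of piecewise-linear 3-manifolds},
Trans.\ Amer.\ Math.\ Soc.\ \textbf{348} (1996), 3997--4022.

\bibitem[Ca]{Ca}
N.~Carqueville,
\textsl{Orbifolds of topological quantum field theories},
arXiv:2307.16674.

\bibitem[CMRSS]{CMRSS}
N.~Carqueville, V.~Mulevi\v{c}ius, I.~Runkel, G.~Schaumann and D.~Scherl,
\textsl{Orbifold graph TQFTs},
arXiv:2101.02482.

\bibitem[CR]{CR}
N.~Carqueville and I.~Runkel,
\textsl{Orbifold completion of defect bicategories},
Quantum Topol.\ \textbf{7} (2016), 203--279, arXiv:1210.6363.

\bibitem[CRS]{CRS}
N.~Carqueville, I.~Runkel and G.~Schaumann,
\textsl{Orbifolds of $n$-dimensional defect TQFTs},
Geom.\ Topol.\ \textbf{23} (2019), 781--864, arXiv:1705.06085.

\bibitem[Cas]{Cas}
M.\,R.~Casali,
\textsl{A note about bistellar operations on PL-manifolds with boundary},
Geom.\ Dedicata \textbf{56} (1995), 257--262.

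\bibitem[FFRS]{FFRS}
J.~Fr\"ohlich, J.~Fuchs, I.~Runkel and C.~Schweigert,
\textsl{Defect lines, dualities, and generalised orbifolds},
arXiv:0909.5013.

\bibitem[FHK]{FHK}
M.~Fukuma, S.~Hosono and H.~Kawai,
\textsl{Lattice topological field theory in two dimensions},
Comm.\ Math.\ Phys.\ \textbf{161} (1994), 157--175.

\bibitem[H\"o]{Ho}
G.~H\"ohn,
\textsl{Exotic smooth structure detected by a four-dimensional state sum},
arXiv:2612.00066.

\bibitem[IKN]{IKN}
I.~Izmestiev, S.~Klee and I.~Novik,
\textsl{Simplicial moves on balanced complexes},
Adv.\ Math.\ \textbf{320} (2017), 82--114, arXiv:1512.04384.

\bibitem[Li]{Li}
W.\,B.\,R.~Lickorish,
\textsl{Simplicial moves on complexes and manifolds},
Geom.\ Topol.\ Monogr.\ \textbf{2} (1999), 299--320, arXiv:math/9911256.

\bibitem[Mu1]{Mu1}
J.\,R.~Munkres,
\textsl{Obstructions to the smoothing of piecewise-differentiable homeomorphisms},
Ann.\ of Math.\ \textbf{72} (1960), 521--554.

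\bibitem[Mu2]{Mu2}
J.\,R.~Munkres,
\textsl{Elementary Differential Topology},
revised edition, Annals of Mathematics Studies \textbf{54}, Princeton University Press, 1966.

\bibitem[Ne]{Ne}
M.\,H.\,A.~Newman,
\textsl{On the foundations of combinatory analysis situs},
Proc.\ Royal Acad.\ Amsterdam \textbf{29} (1926), 610--641.

\bibitem[Pa]{Pa}
U.~Pachner,
\textsl{P.L.\ homeomorphic manifolds are equivalent by elementary shellings},
European J.\ Combin.\ \textbf{12} (1991), 129--145.

\bibitem[RS]{RS}
C.\,P.~Rourke and B.\,J.~Sanderson,
\textsl{Introduction to Piecewise-Linear Topology},
Springer, 1972.

\bibitem[TKBB]{TKBB}
S.~Tata, R.~Kobayashi, D.~Bulmash and M.~Barkeshli,
\textsl{Anomalies in (2+1)D fermionic topological phases and (3+1)D path integral state sums for fermionic SPTs},
arXiv:2104.14567.

\bibitem[TV]{TV}
V.\,G.~Turaev and O.\,Y.~Viro,
\textsl{State sum invariants of 3-manifolds and quantum $6j$-symbols},
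Topology \textbf{31} (1992), 865--902.

\bibitem[Wh]{Wh}
J.\,H.\,C.~Whitehead,
\textsl{On $C^1$-complexes},
Ann.\ of Math.\ \textbf{41} (1940), 809--824.

\end{thebibliography}

\end{document}
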